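\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,bm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title{Exact running vacuum for the quantum $(2+p)$-spin glass:\\
{\Large Larkin scale, finite-scale singularity and absence of ferromagnetic order}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
Truncated renormalization group flows for the quantum $(2+p)$-spin glass, coarse-grained over the spectrum of the disorder matrix, diverge at a finite scale. In the broken-symmetry region this has been read as a first-order transition inside a ferromagnetic phase. In this paper we treat the quenched problem rigorously, without truncation or replicas, for every $p\geq3$ and every temperature, zero included. We show that the ferromagnetic phase is absent as soon as the variance $\lambda$ of the tensor disorder is non-zero. We then determine the effective average potential in the limit $N\to\infty$ followed by $\lambda\to0$, at scales $k$ of order $\lambda$. The running vacuum is singular at an explicit scale $k_c\propto\lambda$, but it is continuous there, and it vanishes as $k\to0$. In the same limit we obtain the equation of state, with $M\propto\ell^{1/(4p-7)}$ for a small source $\ell$, and the distribution of the former condensate over the Wigner modes. The proofs use a weak position measurement to reduce the quantum problem to a classical ground state problem.
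\end{abstract}
\hrule
\bigskip

\noindent\textbf{Keywords:} Functional renormalization group, quantum spin glasses, random matrix theory, Larkin scale, Parisi formula.

\tableofcontents

\section{Introduction}

A quantum particle in a high-dimensional random landscape is one of the simplest systems in which glassiness competes with tunnelling \cite{CGS,BC}. In the ``$2+p$'' version, the landscape is the sum of a quadratic form with random matrix $K$ and a random form of degree $p\geq3$ with variance $\lambda$. It was proposed in \cite{LSR} to view $K$ as a kinetic operator, and to build a functional renormalization group (FRG) by coarse-graining over its spectrum.

Natta, Lahoche, Ousmane Samary and Radpay \cite{NLSR} extended this construction to the ferromagnetic regime, where the particle condenses along the lowest eigenvector of $K$. For $p=3$ they expand the local potential around a running vacuum $\kappa(k)$, and integrate numerically a truncated flow with an integer number of replicas. The flow diverges at a finite scale, and an equal-time coupling $q'$ between replicas removes some of the divergences. Their main conclusion (Claim 1 of \cite{NLSR}) is that the ferromagnetic phase contains a first-order transition towards $q'\neq0$. The subsequent works \cite{ALSR1,ALSR2} pursue the study of these singularities and construct a phase diagram in the symmetric phase, again within truncations. Rigorous Parisi formulas are now available for quantum Ising glasses \cite{MW1,MW2}, but they do not cover this model or its regulated flow. We know of no exact result for its broken-symmetry region at $\lambda>0$.

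This paper provides such results. First, the quenched model has \emph{no ferromagnetic phase for any $\lambda>0$}, whatever the temperature and the confining potential (Theorem \ref{th1}). Second, if the model has a condensate $\kappa_0$ at $\lambda=0$, we compute exactly how weak disorder removes it along the flow (Theorems \ref{th2} and \ref{th3}). There is an explicit scale $k_c\propto\lambda$ such that
\begin{equation}
\frac{\kappa(k)}{\kappa_0}=1-\frac{1}{p-1}\frac{k_c}{k}\quad(k\geq k_c)\,,\qquad
0<\frac{\kappa(k)}{\kappa_0}\leq\frac{p-2}{p-1}\Big(\frac{k}{k_c}\Big)^{\frac1{p-2}}\quad(0<k<k_c)\,.
\end{equation}
Below $k_c$ the vacuum is determined by a convex one-dimensional variational problem, and the upper bound is an equality for $p\geq5$. The exact flow thus has a finite-scale singularity, but the vacuum is continuous across it and no second minimum appears. Third, we find the modes into which the condensate is dispersed (Theorem \ref{th4}).

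The physical mechanism goes back to Larkin and to Imry and Ma \cite{Larkin,IM}. Its rigorous versions \cite{AW,GAL} concern lattice systems with local disorder. For classical elastic manifolds at large $N$, Le Doussal and Wiese \cite{LDW} showed that the singularity of the FRG coincides with the onset of the replica symmetry breaking of M\'ezard and Parisi \cite{MP}. The free energy of that model is derived rigorously in \cite{BAK}, and the classical random anisotropy model is treated in \cite{MT}. Our scale $k_c$ is of the same nature.

The main difficulty is that the effects of interest are of order $\lambda^2$ in the free energy per coordinate, beneath quantum and thermal contributions of order $1$ and $\lambda$. We avoid computing the latter. We split the Gibbs state into components whose mean positions are almost ground states of the \emph{classical} landscape. This property is familiar from the TAP approach, see \cite{BC} for the quantum pure $p$-spin model. The concentration argument by which we prove it adapts an idea developed for classical spins by Subag \cite{Subag} and by Chen, Panchenko and Subag \cite{CPS}. The splitting is a quantum version of the Gaussian-channel decomposition of \cite{Eldan,EAM}, here with a precision that depends on the mode. The classical problem is then solved with the multi-species Parisi formula of Bates and Sohn \cite{BS1,BS2}.
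\medskip

The plan is the following. Section \ref{sec2} fixes the model and the conventions. Section \ref{sec3} establishes the reduction to the classical landscape. Section \ref{sec4} treats arbitrary disorder, and Section \ref{sec5} solves the flow at weak disorder. Section \ref{sec6} lists open issues. Each statement is placed at the end of its proof, except for the classical ground state formula, which is proved in Appendix \ref{app}.

\section{Technical preliminaries}\label{sec2}

\subsection{The model}

Let $K$ be an $N\times N$ GOE matrix with off-diagonal variance $\sigma^2/N$, and let $A$ be $K$ minus its smallest eigenvalue. We write $0=\omega_0^2\leq\omega_1^2\leq\cdots$ for the eigenvalues of $A$, and $\bm u_i$ for its normalized eigenvectors. The $\omega_i$ are the generalized momenta $p_\mu$ of \cite{NLSR}. Almost surely $\Vert A\Vert\to4\sigma$, and the empirical law of the $\omega_i$ converges to
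\begin{equation}
\rho(\dd\omega)=c_\sigma\,\omega^2\,w(\omega)\,\dd\omega\,,\qquad w(\omega):=\Big(1-\frac{\omega^2}{4\sigma}\Big)_+^{1/2},\qquad c_\sigma:=\frac{2}{\pi\sigma^{3/2}}\,.
\end{equation}
We denote by $P_\Lambda$ the projector on the modes with $\omega_i<\Lambda$. The tensor disorder is
\begin{equation}
h(\bm x):=\frac{\sqrt\lambda}{N^{(p-1)/2}}\sum_{i_1,\dots,i_p}J_{i_1\cdots i_p}x_{i_1}\cdots x_{i_p}\,,
\end{equation}
where $p\geq3$ and the entries of $J$ are independent standard Gaussians, independent of $K$. Its covariance is $N\xi(\bm x\cdot\bm x'/N)$ with $\xi(s):=\lambda s^p$, as in the averaged action of \cite{NLSR}. The confining potential, mass term included, is $Nv(\bm x^2/N)$. Here $v$ is any polynomial of degree $n>p/2$ with positive leading coefficient. The mass of the particle and $\hbar$ are set to $1$, and the temperature is $T\in[0,\infty)$.

\subsection{Effective average potential}

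We use the Litim regulator in the infrared form $R_k=(k^2-\omega^2)_+$ of \cite{NLSR}. It replaces $A$ by the matrix $A_k$ with eigenvalues $\max(\omega_i,k)^2$. With a static source $\ell$ along the lowest mode, the Hamiltonian is
\begin{equation}
\boxed{\hat{\mathcal H}=-\frac12\nabla^2+Nv\Big(\frac{\bm x^2}{N}\Big)+\V(\bm x)\,,\qquad \V(\bm x):=\frac12\bm x\cdot A_k\bm x+h(\bm x)-\sqrt N\ell\,\bm u_0\cdot\bm x\,.}
\end{equation}
The Gibbs state $\varrho_G$ (the ground state if $T=0$) minimizes $F[\varrho]:=\Tr\varrho\hat{\mathcal H}-TS[\varrho]$, where $S$ is the von Neumann entropy. We write $F_{\min}$ for the minimum and $\langle\cdot\rangle$ for Gibbs averages. The magnetization
\begin{equation}
M_N(k,\ell):=\frac{\langle\bm u_0\cdot\bm x\rangle}{\sqrt N}=-\frac1N\frac{\partial F_{\min}}{\partial\ell}
\end{equation}
increases with $\ell$. Let $\ell_N(M)$ be the inverse function. The effective average action, per unit time and per coordinate, for the uniform field $\sqrt NM\bm u_0$ is
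\begin{equation}
U_k(M):=\sup_\ell\Big[\ell M+\frac{F_{\min}}N\Big]-\frac12k^2M^2\,,\qquad U_k'(M)=\ell_N(M)-k^2M\,.\label{defU}
\end{equation}
The running vacuum $\kappa(k)$ is the value of $M^2/2$ at the minimum of the limiting potential. We work with a typical sample of the disorder, that is, with the quenched theory.

\subsection{Conventions and a priori bounds}

We fix $p,\sigma,v,T$ and an arbitrary $\lambda_1>0$. We take $0<\lambda\leq\lambda_1$, $|\ell|\leq1$ and $0\leq k\leq\Lambda_0:=\frac12\min(1,\sqrt\sigma)$. The constants $C,c,C_0,Q$ are deterministic and depend only on $p,\sigma,v,T,\lambda_1$. Estimates hold almost surely for large $N$, the other parameters being fixed.

The usual net bound on the injective norm of a Gaussian tensor gives, outside an event of probability $e^{-cN}$,
\begin{equation}
|\nabla h(\bm x)|\leq C\sqrt{\lambda N}\,(\bm x^2/N)^{\frac{p-1}2}\qquad\text{for all }\bm x\,.\label{grad}
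\end{equation}
Since $2n>p$, the total potential is at least $\bm x^2+cN(\bm x^2/N)^n-CN$. The free energy of $N$ harmonic oscillators is of order $N$. Using also a Gaussian trial state, we get
\begin{equation}
F[\varrho]\geq cN\big\langle(\bm x^2/N)^n\big\rangle_\varrho-CN\,,\qquad F_{\min}\leq CN\,.\label{coer}
\end{equation}

\subsection{Scaling and the Larkin scale}\label{scaling}

Set
\begin{equation}
r_\delta:=\int_{\omega\geq\delta}\frac{\coth(\omega/2T)}{2\omega}\,\rho(\dd\omega)\,,
\end{equation}
with $\coth$ replaced by $1$ at $T=0$. In Section \ref{sec5}, and only there, we assume that the model is condensed at $\lambda=0$:
\begin{equation}
v\text{ has a unique global minimizer }r_*\text{ on }[0,\infty)\,,\quad\text{and}\quad q_*:=r_*-r_0>0\,.\tag{H}\label{H}
\end{equation}
The vacuum without tensor disorder is then $\kappa_0:=q_*/2$. For the quartic potential $v(r)=m^2r/2+h_2r^2/24$, the assumption reads $-6m^2/h_2>r_0$.

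The relevant scale can be guessed by power counting. Loops with a frequency integral are four-dimensional. In the presence of a condensate, the disorder also produces a loop without frequency integral, of size $\xi''(q_*)\int\rho(\dd\omega)\max(\omega,k)^{-4}\simeq k_c/k$, where
\begin{equation}
\boxed{k_L:=c_\sigma\,\xi''(q_*)\,,\qquad k_c:=\frac43k_L=\frac{8\,p(p-1)\,\lambda\,q_*^{p-2}}{3\pi\sigma^{3/2}}\,.}\label{kc}
\end{equation}
For $p=3$, the ratio $k_c/k$ scales as the product $\bar w_{6,1}\bar\kappa$ of \cite{NLSR}, which grows in the infrared although $\bar w_{6,1}$ decreases. This argument only motivates the definitions and is not used in the proofs.

\section{Reduction to the classical landscape}\label{sec3}

Throughout this section $0<\Lambda\leq\Lambda_0$ is an auxiliary scale, and
\begin{equation}
\varepsilon:=\Lambda^3\ln(1/\Lambda)\,.
\end{equation}
The rank $d$ of $P_\Lambda$ is at most $C\Lambda^3N$.

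\subsection{Splitting the Gibbs state by a weak measurement}\label{split}

We measure each coordinate $x_i=\bm u_i\cdot\bm x$ with precision $t_i:=t+\Lambda\one_{\omega_i<\Lambda}$, where $t\in[N^{-1/2},2N^{-1/2}]$ is chosen below. For $\bm z\in\mathbb R^N$, let $\mathcal M_{\bm z}$ be the operator of multiplication by
\begin{equation}
\mathcal M_{\bm z}(\bm x):=\prod_i\Big(\frac{t_i}{2\pi}\Big)^{1/4}e^{-t_i(z_i-x_i)^2/4}\,.
\end{equation}
The outcome $\bm z$ has density $\Tr\mathcal M_{\bm z}\varrho_G\mathcal M_{\bm z}$, and it leaves the system in the normalized state $\varrho_{\bm z}\propto\mathcal M_{\bm z}\varrho_G\mathcal M_{\bm z}$. In probabilistic terms, $\bm x$ is drawn from the position law of $\varrho_G$, and $z_i$ is $x_i$ plus an independent Gaussian noise of variance $1/t_i$. The position law of $\varrho_{\bm z}$ is the law of $\bm x$ given $\bm z$. We write $\bm m_{\bm z}$ for its mean and $\Sigma_{\bm z}$ for its covariance matrix. The symbol $\E$ denotes the average over $(\bm x,\bm z)$ at fixed disorder.
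\medskip

\noindent\textit{Cost in free energy.} The measurement does not change the mean potential energy. Since $\int\mathcal M_{\bm z}^2\,\dd\bm z=1$, it raises the mean kinetic energy by
\begin{equation}
\frac12\int|\nabla\mathcal M_{\bm z}|^2\,\dd\bm z=\frac18\sum_it_i\leq C\Lambda^4N+o(N)\,.
\end{equation}
For the entropy we use an inequality of Lieb and Seiringer \cite[Section 3.3]{LS}. If a state $\varrho_{12}$ on $L^2(\mathbb R^N)\otimes L^2(\mathbb R^N)$ has finite entropy, then the entropy of the second system, conditioned on the position of the first, is on average at least $S[\varrho_{12}]-S[\varrho_1]$.

Apply this to the image of $\varrho_G$ under the isometry $\psi(\bm x)\mapsto\mathcal M_{\bm z}(\bm x)\psi(\bm x)$, the first system being $\bm z$. Then $S[\varrho_{12}]=S[\varrho_G]$. The state $\varrho_1$ is a mixture of coherent states, with mean occupation $t_i\langle x_i^2\rangle/4$ in mode $i$. A mode with mean occupation $u$ has entropy at most $\mathfrak s(u):=(1+u)\ln(1+u)-u\ln u$. Subadditivity, the concavity of $\mathfrak s$ and the bound $\langle\bm x^2\rangle\leq CN$ give
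\begin{equation}
S[\varrho_G]-\E S[\varrho_{\bm z}]\leq d\,\mathfrak s(C\Lambda N/d)+N\mathfrak s(Ct)\leq C\varepsilon N+o(N)\,.
\end{equation}
Therefore the excess free energy $\Delta_{\bm z}:=(F[\varrho_{\bm z}]-F_{\min})/N\geq0$ satisfies
\begin{equation}
\E\Delta_{\bm z}\leq C\varepsilon+o(1)\,.\label{excess}
\end{equation}

\noindent\textit{Residual fluctuations.} The conditional mean estimates $x_i$ at least as well as $z_i$ does, so
\begin{equation}
\E\,\Tr P_\Lambda\Sigma_{\bm z}\leq d/\Lambda\leq C\Lambda^2N\,.\label{resid}
\end{equation}
We also use the standard Gaussian-channel identity $\frac{\dd}{\dd t}\E\,\Tr\Sigma_{\bm z}=-\E\Vert\Sigma_{\bm z}\Vert_{\rm HS}^2$, see \cite{Eldan,EAM}. It applies because an observation with precision $t+\Lambda$ is equivalent to two independent observations with precisions $t$ and $\Lambda$. Since $\E\,\Tr\Sigma_{\bm z}\leq CN$, there is a value of $t$ in our interval for which $\E\Vert\Sigma_{\bm z}\Vert^2_{\rm HS}\leq CN^{3/2}$. We choose this value.

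Call $\bm z$ \emph{good} if $\Delta_{\bm z}\leq1$ and $\Vert\Sigma_{\bm z}\Vert_{\rm HS}\leq N^{7/8}$. By \eqref{coer}, \eqref{excess} and Markov's inequality,
\begin{equation}
\big\langle(\bm x^2/N)^n\big\rangle_{\bm z}\leq C(1+\Delta_{\bm z})\,,\qquad\E\big[(1+\Delta_{\bm z})\one_{\bm z\text{ not good}}\big]\leq C\varepsilon+o(1)\,.\label{bad}
\end{equation}
In particular, for good $\bm z$ we have $\bm m_{\bm z}^2\leq QN$, and $\varrho_{\bm z}$ is the translate by $\bm m_{\bm z}$ of a state in the class
\begin{equation}
\mathcal C:=\Big\{\varrho:\ \langle\bm y\rangle_\varrho=0\,,\quad\Vert\langle\bm y\otimes\bm y\rangle_\varrho\Vert_{\rm HS}\leq N^{7/8}\,,\quad\big\langle(\bm y^2/N)^n\big\rangle_\varrho\leq C_0\Big\}\,.
\end{equation}
Here $\bm y$ is the position variable, and the states have finite kinetic energy. The class $\mathcal C$ is $O(N)$-invariant and does not depend on the disorder.

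\subsection{Moving a component across the landscape}

For $\varrho\in\mathcal C$ let $\varrho^{\bm m}$ be its translate by $\bm m$. For $\bm m^2\leq QN$ define
\begin{align}
\Psi(\bm m)&:=\inf_{\varrho\in\mathcal C}F[\varrho^{\bm m}]-\V(\bm m)\nonumber\\
&=\inf_{\varrho\in\mathcal C}\Big\{\Big\langle-\frac{\nabla^2}2+\frac{\bm y\cdot A_k\bm y}2+Nv\Big(\frac{(\bm m+\bm y)^2}N\Big)+h(\bm m+\bm y)-h(\bm m)\Big\rangle_\varrho-TS[\varrho]\Big\}\,.\label{Psi}
\end{align}
We show in three steps that $\Psi$ depends on $\bm m$ only through its norm, up to $o(N)$.
\medskip

\noindent\textit{Concentration.} Let $\bm y,\bm y'$ be independent samples of the position in a state $\varrho\in\mathcal C$, and put $R=\bm y\cdot\bm y'/N$. Then $\langle R^2\rangle\leq N^{-1/4}$ and $\langle R^{2n}\rangle\leq C_0^2$. By H\"older's inequality,
\begin{equation}
N^{-j}\Vert\langle\bm y^{\otimes j}\rangle\Vert_{\rm HS}^2=\langle R^j\rangle=o(1)\qquad(2\leq j\leq p<2n)\,,
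\end{equation}
uniformly on $\mathcal C$. For $j=1$ the left side vanishes. The expression in braces in \eqref{Psi} is affine in $J$. By the binomial expansion, its gradient has norm
\begin{equation}
\sqrt\lambda\,N^{-\frac{p-1}2}\big\Vert\langle(\bm m+\bm y)^{\otimes p}\rangle-\bm m^{\otimes p}\big\Vert_{\rm HS}=o(\sqrt N)\,.
\end{equation}
Hence $\Psi(\bm m)$ is $o(\sqrt N)$-Lipschitz in $J$. Write $\overline{\Psi}$ for its average over $J$. By Gaussian concentration, for any fixed $\eta>0$, the probability that $|\Psi(\bm m)-\overline\Psi(\bm m)|>\eta N$ decays faster than any exponential in $N$, uniformly in $\bm m$.
\medskip

\noindent\textit{Isotropy of the mean.} If $|\bm m|=|\bm m'|$, a reflection $O$ maps $\bm m$ to $\bm m'$. The class $\mathcal C$ and the law of $h$ are invariant under $O$, and $OA_kO-A_k$ has rank at most $2$ and bounded norm. Replacing $A_k$ by $OA_kO$ thus changes \eqref{Psi} by at most $CN^{7/8}$. It follows that $|\overline\Psi(\bm m)-\overline\Psi(\bm m')|\leq CN^{7/8}$.
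\medskip

\noindent\textit{Uniformity.} By \eqref{grad} and the moment bound in $\mathcal C$, the function $\Psi$ is $C\sqrt N$-Lipschitz in $\bm m$. Take concentric spheres with radii spaced by $\eta\sqrt N$, and an $\eta\sqrt N$-net on each of them. The total number of points is exponential in $N$. Two vectors of equal norm lie within $2\eta\sqrt N$ of net points on a common sphere. A union bound and the Borel--Cantelli lemma, followed by $\eta\to0$, give
\begin{equation}
\sup_{\bm m^2=\bm m'^2\leq QN}|\Psi(\bm m)-\Psi(\bm m')|=o(N)\,.
\end{equation}

Now let $\bm z$ be good and $|\bm m'|=|\bm m_{\bm z}|$. The variational principle gives
\begin{equation}
F_{\min}\leq\V(\bm m')+\Psi(\bm m')\leq\V(\bm m')+\Psi(\bm m_{\bm z})+o(N)\leq\V(\bm m')-\V(\bm m_{\bm z})+F[\varrho_{\bm z}]+o(N)\,.
\end{equation}
So $\bm m_{\bm z}$ minimizes $\V$ on its sphere up to $N\Delta_{\bm z}+o(N)$. Put $\bm m:=\bm m_{\bm z}$ if $\bm z$ is good, and $\bm m:=0$ otherwise. With \eqref{excess}, \eqref{resid} and \eqref{bad}, we have proved:

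\begin{proposition}\label{prop1}
The random vector $\bm m$ satisfies $q:=\bm m^2/N\leq Q$ and
\begin{gather}
\boxed{\E\Big[\V(\bm m)-\min_{|\bm m'|=|\bm m|}\V(\bm m')\Big]\leq C\varepsilon N+o(N)\,,}\label{near}\\
\E|P_\Lambda(\bm x-\bm m)|^2\leq C\Lambda^2N+o(N)\,,\qquad|\langle\bm x\rangle-\E\bm m|\leq(C\varepsilon+o(1))\sqrt N\,.\label{close}
\end{gather}
\end{proposition}

\subsection{The classical ground state}

Let $\alpha(\omega)$ be piecewise continuous and right-continuous, with finitely many jumps, all in $(0,\Lambda_0]$. Let $B_\alpha$ be the matrix with eigenvectors $\bm u_i$ and eigenvalues $\alpha(\omega_i)$, and set
\begin{equation}
g_\alpha(\mu):=\int\frac{\rho(\dd\omega)}{\alpha(\omega)+\mu}\,,\qquad\mu>-\alpha_{\min}\,,\qquad\alpha_{\min}:=\inf_{[0,2\sqrt\sigma]}\alpha\,.
\end{equation}
We call a function $\mu(s)$ on $[0,q)$ \emph{admissible} if it is continuous, integrable, non-decreasing, and convex as a function of $s^{p-1}$. Constants are admissible, and so is the maximum of two admissible functions. Appendix \ref{app} establishes the following formula.

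\begin{proposition}\label{prop2}
Almost surely, and uniformly in $q\in(0,Q]$,
\begin{equation}
\frac1N\max_{\bm m^2=qN}\Big[-\frac12\bm m\cdot B_\alpha\bm m-h(\bm m)+\sqrt N\ell\,\bm u_0\cdot\bm m\Big]\longrightarrow\EE_{\alpha,\ell}(q)\,,
\end{equation}
where
\begin{equation}
\boxed{2\EE_{\alpha,\ell}(q)=\inf_\mu\Big\{\int_0^q\big[\mu(s)+\xi''(s)\,g_\alpha(\mu(s))\big]\dd s+\frac{\ell^2}{\alpha(0)+\mu(0)}\Big\}\,.}\label{GS}
\end{equation}
The infimum is over admissible $\mu$ with $\mu(0)>-\alpha_{\min}$.
\end{proposition}

We set $\EE_{\alpha,\ell}(0)=0$. The potential $\V$ corresponds to $\alpha=\max(\omega,k)^2$. Let $\V'$ be the potential associated with another pair $(\alpha',\ell')$. Bounding $\V'(\bm m)$ from below by its minimum on the sphere, and using \eqref{near}, we obtain the inequality on which the rest of the paper is based:
\begin{equation}
\boxed{\frac1N\E\big[\V(\bm m)-\V'(\bm m)\big]\leq\E\big[\EE_{\alpha',\ell'}(q)-\EE_{\alpha,\ell}(q)\big]+C\varepsilon+o(1)\,.}\label{key}
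\end{equation}

\section{Absence of a ferromagnetic phase}\label{sec4}

In this section $k=0$, so that $\alpha=\omega^2$, and $\lambda$ need not be small. The integrand of \eqref{GS} is $e_s(\mu):=\mu+\xi''(s)g_\alpha(\mu)$. We always have $e_s'\leq1$. For $0<\mu\leq1$,
\begin{equation}
-g_\alpha'(\mu)\geq\frac{\rho([0,\sqrt\mu])}{4\mu^2}\geq\frac c{\sqrt\mu}\,.
\end{equation}
Hence, for a small enough constant $c_1$ and all $s\leq Q$, the function $e_s$ decreases on $(0,\mu_-(s)]$, where $\mu_-(s):=c_1\xi''(s)^2$. The function $\mu_-$ is admissible, because $2p-4\geq p-1$.

Given an admissible $\mu>0$ and a number $\eta>0$, consider the admissible function
\begin{equation}
\tilde\mu:=\max(\mu,\mu_-,\eta)\,.
\end{equation}
Let $s_\eta=C(\sqrt\eta/\lambda)^{1/(p-2)}$ be the solution of $\mu_-(s)=\eta$. For $s\geq s_\eta$ we have $e_s(\tilde\mu)\leq e_s(\mu)$, and for $s<s_\eta$ we have $e_s(\tilde\mu)\leq e_s(\mu)+\eta$. Thus
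\begin{equation}
\int_0^qe_s(\tilde\mu)\,\dd s\leq\int_0^qe_s(\mu)\,\dd s+\eta s_\eta\,.\label{lift}
\end{equation}

\noindent\textit{Magnetization.} Use $\tilde\mu$ as a trial function for the source $2\ell$, and take the infimum over $\mu$. With $\eta=\lambda^2(|\ell|/\lambda^2)^{\frac{4p-8}{4p-7}}$ this gives
\begin{equation}
2\big[\EE_{\alpha,2\ell}(q)-\EE_{\alpha,0}(q)\big]\leq\eta s_\eta+\frac{4\ell^2}\eta\leq C|\ell|\Big(\frac{|\ell|}{\lambda^2}\Big)^{\frac1{4p-7}}.
\end{equation}
Also $\EE_{\alpha,\ell}\geq\EE_{\alpha,0}$, by \eqref{GS}. Apply \eqref{key} with $\alpha'=\alpha$, and with $\ell'=2\ell$ or $\ell'=0$. By \eqref{close}, the left side is $\pm\ell M_N+O(\varepsilon)+o(1)$. Letting $N\to\infty$ and then $\Lambda\to0$, we obtain \eqref{b1} below.
\medskip

\noindent\textit{Weight of the infrared modes.} Now take $\ell=\ell'=0$, $\alpha'=\omega^2-\Lambda^2\one_{\omega<\Lambda}$ and $\eta=2\Lambda^2$. Then $g_{\alpha'}(\tilde\mu)-g_\alpha(\tilde\mu)\leq C\Lambda^5/\tilde\mu^2$. With the change of variable $s=s_\eta u$,
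\begin{equation}
\int_0^q\frac{\Lambda^5\,\xi''(s)\,\dd s}{\max(\mu_-(s),\eta)^2}\leq C\Lambda^2s_\eta\int_0^\infty\frac{u^{p-2}\,\dd u}{\max(1,u^{4p-8})}\leq C\Lambda^2s_\eta\,.
\end{equation}
Together with \eqref{lift}, this shows that $\EE_{\alpha',0}-\EE_{\alpha,0}\leq C\Lambda^2s_\eta$. The left side of \eqref{key} is $\Lambda^2\,\E|P_\Lambda\bm m|^2/2N$. Dividing by $\Lambda^2$ and using \eqref{close}, we arrive at:

\begin{theorem}\label{th1}
Let $p\geq3$, $T\geq0$, $0<\lambda\leq\lambda_1$ and $k=0$. For $0<|\ell|\leq1$, almost surely,
\begin{equation}
\boxed{\limsup_{N\to\infty}|M_N(0,\ell)|\leq C\Big(\frac{|\ell|}{\lambda^2}\Big)^{\frac1{4p-7}}.}\label{b1}
\end{equation}
For $\ell=0$ and $0<\Lambda\leq\Lambda_0$, almost surely,
\begin{equation}
\boxed{\limsup_{N\to\infty}\frac{\langle|P_\Lambda\bm x|^2\rangle}N\leq C\Big(\frac\Lambda\lambda\Big)^{\frac1{p-2}}+C\Lambda\ln\frac1\Lambda\,.}\label{b2}
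\end{equation}
In particular, for every $\lambda>0$ the spontaneous magnetization vanishes, and the lowest $o(N)$ modes carry a weight $o(N)$.
\end{theorem}

\begin{remark}
Claim 1 of \cite{NLSR} requires a phase with $\kappa>0$ at vanishing source, so it cannot hold for the quenched model. The evidence given there comes from a truncated flow at a positive integer number of replicas, and we make no statement about the corresponding moments of the partition function. Theorem \ref{th1} does not exclude first-order transitions between a paramagnet and a glass, such as those of \cite{CGS}, since $\kappa=0$ on both sides.
\end{remark}

\section{Exact flow at weak disorder}\label{sec5}

We now assume \eqref{H}, and we set
\begin{equation}
k=a\,k_L\,,\qquad\ell=b\sqrt{q_*}\,k_L^2\,,\qquad\Lambda=\lambda^{3/4}\,,
\end{equation}
with $a\geq0$ and $b\in\mathbb R$ fixed. Constants may now depend on $a$ and $b$. The choice of $\Lambda$ ensures both $\Lambda\gg k_L$ and $\varepsilon=o(\lambda^2)$. We take $N\to\infty$ first and $\lambda\to0$ afterwards. Precisely, $Y\Rightarrow Y_0$ means that $\limsup_N|Y-Y_0|$ is almost surely bounded by a deterministic function of $\lambda$ which tends to $0$. In this section $o(1)$ refers to this double limit.

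\subsection{The radius of the frozen part}

To use \eqref{key} we must know $q=\bm m^2/N$. We first show that the modes between $\Lambda$ and a small fixed $\delta\leq\Lambda_0$ carry little weight.

Let $4k\leq\Lambda'\leq\Lambda_0$ and $\Pi:=P_{\Lambda'}-P_{\Lambda'/2}$. Take $\ell'=\ell$ and $\alpha'=\alpha-\frac18\Lambda'^2\one_{[\Lambda'/2,\Lambda')}$. Then $\alpha'_{\min}=\alpha_{\min}=k^2$, and on the shell $\alpha'+\mu\geq\Lambda'^2/16$ for all $\mu>-k^2$. Hence $g_{\alpha'}-g_\alpha\leq C\Lambda'$ and $\EE_{\alpha',\ell}-\EE_{\alpha,\ell}\leq C\lambda\Lambda'$. The inequalities \eqref{key} and \eqref{close}, applied with the auxiliary scale $\Lambda'$, give
\begin{equation}
\limsup_{N\to\infty}\frac{\langle|\Pi\bm x|^2\rangle}N\leq C\Big(\frac\lambda{\Lambda'}+\Lambda'\ln\frac1{\Lambda'}\Big)\,.
\end{equation}
Sum over $\Lambda'=\delta,\delta/2,\dots$, as long as $\Lambda'>\Lambda$. Returning to the measurement at scale $\Lambda$ and using \eqref{resid}, we find
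\begin{equation}
\frac1N\E\,\Tr P_\delta\Sigma_{\bm z}\leq C\Lambda^2+\frac{\langle|(P_\delta-P_\Lambda)\bm x|^2\rangle}N\leq C\delta\ln\frac1\delta+o(1)\,.\label{shell}
\end{equation}

The modes above $\delta$ behave as they do at $\lambda=0$. To see this, put $P':=1-P_\delta$. For $|\tau|\leq\delta^2/2$ let
\begin{equation}
\varphi(\tau):=\int T\ln\Big(2\sinh\frac{\sqrt{\omega^2+\tau\one_{\omega\geq\delta}}}{2T}\Big)\rho(\dd\omega)\,,\qquad\varphi'(0)=\frac{r_\delta}2\,,
\end{equation}
with the obvious limit at $T=0$. This is the free energy per coordinate of the oscillator with matrix $A+\tau P'+\eta$, in the limit $N\to\infty$ followed by $\eta\downarrow0$.

In a state with bounded $\langle(\bm x^2/N)^n\rangle$, the disorder $h$, the regulator and the source contribute $o(1)$ to $F/N$. As a trial state, take the Gibbs state of the oscillator $A+\eta$, translated along $\bm u_0$ so that $\langle\bm x^2\rangle=r_*N$. This is possible by \eqref{H}. Since $\bm x^2/N$ concentrates in this state, we get $F_{\min}/N\leq v(r_*)+\varphi(0)+o(1)$.

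Conversely, add and subtract $\frac12\bm x\cdot(\tau P'+\eta)\bm x$ in $F[\varrho_{\bm z}]$, and apply the variational principle for the oscillator to the centred state. The mean contributes $\frac12\bm m_{\bm z}\cdot(A+\tau P'+\eta)\bm m_{\bm z}\geq\frac14\delta^2|P'\bm m_{\bm z}|^2$. Letting $\eta\downarrow0$, we find, uniformly in good $\bm z$,
\begin{equation}
\Delta_{\bm z}+o(1)\geq\big\langle v(\bm x^2/N)-v(r_*)\big\rangle_{\bm z}+\frac{\delta^2|P'\bm m_{\bm z}|^2}{4N}+\varphi(\tau)-\varphi(0)-\frac{\tau\langle|P'\bm x|^2\rangle_{\bm z}}{2N}\,.
\end{equation}
By \eqref{excess}, the left side tends to $0$ in probability. The first two terms on the right are non-negative. Taking $\tau=0$ gives $|P'\bm m_{\bm z}|^2/N\to0$. It also gives $\langle\bm x^2\rangle_{\bm z}/N\to r_*$, because $v$ has a unique minimizer and grows faster than linearly. Taking small $\tau$ of both signs gives $\langle|P'\bm x|^2\rangle_{\bm z}/N\to r_\delta$. Finally,
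\begin{equation}
\bm m_{\bm z}^2=\langle\bm x^2\rangle_{\bm z}-\langle|P'\bm x|^2\rangle_{\bm z}+|P'\bm m_{\bm z}|^2-\Tr P_\delta\Sigma_{\bm z}\,.
\end{equation}
Using \eqref{shell} and letting $\delta\to0$, we conclude that in the double limit
\begin{equation}
\boxed{q\longrightarrow q_*\quad\text{in probability with respect to }\bm z\,.}\label{radius}
\end{equation}

\subsection{The effective potential}

\noindent\textit{Scaling limit of the ground state energy.} In \eqref{GS} put $s=qt$ and $\mu(s)=k_L^2\nu(t)$. Then $\nu$ is admissible on $[0,1)$, with $\nu(0)>-a^2$. Define
\begin{equation}
G_a(\nu):=\int_0^\infty\Big[\frac{y^2}{\max(y,a)^2+\nu}-1\Big]\dd y\,,\qquad I_a(\nu):=-G_a'(\nu)=\int_0^\infty\frac{y^2\,\dd y}{(\max(y,a)^2+\nu)^2}\,.\label{GI}
\end{equation}
We note the values $I_a(0)=4/(3a)=k_c/k$ and $I_0(\nu)=\pi/(4\sqrt\nu)$. With $g_*:=\int\omega^{-2}\rho(\dd\omega)$, we have exactly
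\begin{equation}
g_\alpha(k_L^2\nu)=g_*+c_\sigma k_L\,G^\lambda_a(\nu)\,,
\end{equation}
where $G_a^\lambda$ is the first integral in \eqref{GI} with the additional weight $w(k_Ly)\in[0,1]$.

As $\lambda\to0$, $G_a^\lambda\to G_a$ locally uniformly. Moreover $G_a^\lambda\geq G_a-o(1)(1+|G_a|)$, uniformly in $\nu>-a^2$. Indeed, for $\nu\geq0$ the bracket in \eqref{GI} is non-positive. For $\nu<0$ it is at least $-1$ on $[0,a]$, and it lies between $0$ and $a^2/(y^2-a^2)$ for $y>a$.

The same observations give $G_a(\nu)\geq-a-\frac\pi2\sqrt{\nu_+}$, and therefore
\begin{equation}
|\nu|+t^{p-2}|G_a(\nu)|\leq C\big(\nu+t^{p-2}G_a(\nu)+C\big)\,.\label{coer2}
\end{equation}
We can now pass to the limit in \eqref{GS}. The upper bound follows from bounded trial functions, which suffice by the end of Appendix \ref{app}. The lower bound follows from the uniform estimate on $G_a^\lambda$ and from \eqref{coer2}. As $\lambda\to0$ and $q\to q_*$,
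\begin{equation}
\frac{2\EE_{\alpha,\ell}(q)-\xi'(q)g_*}{q_*k_L^2}\longrightarrow\Phi_a(b):=\inf_{\nu_0>-a^2}\Big[\Omega_a(\nu_0)+\frac{b^2}{a^2+\nu_0}\Big]\,,\label{Phi}
\end{equation}
where
\begin{equation}
\boxed{\Omega_a(\nu_0):=\inf\Big\{\int_0^1\big[\nu(t)+t^{p-2}G_a(\nu(t))\big]\dd t\ :\ \nu\text{ admissible},\ \nu(0)=\nu_0\Big\}\,.}\label{Omega}
\end{equation}

\noindent\textit{The variational problem.} By \eqref{coer2}, a minimizing sequence for \eqref{Omega} is bounded in $L^1$. By monotonicity and convexity, it is then uniformly Lipschitz on compact subsets of $[0,1)$. A minimizer $\nu$ exists by Fatou's lemma. Since $G_a$ is strictly convex, the minimizer is unique and $\Omega_a$ is strictly convex.

We will use twice the following fact: a convex function which is touched from above by a differentiable function is differentiable at the contact point, with the same derivative. The trial functions $\nu+\eta$ thus show that $\Omega_a$ is differentiable, with
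\begin{equation}
X_a(\nu_0):=\Omega_a'(\nu_0)=\int_0^1\psi(t)\,\dd t\,,\qquad\psi(t):=1-t^{p-2}I_a(\nu(t))\,.\label{X}
\end{equation}
The function $X_a$ is continuous and strictly increasing. The inequality $\nu\geq\nu_0$ bounds it from below, and the trial functions $\max(\nu,\nu_0+\eta)$ with $\eta\downarrow0$ bound it from above:
\begin{equation}
1-\frac{I_a(\nu_0)}{p-1}\leq X_a(\nu_0)\leq\Theta(I_a(\nu_0))\,,\label{sand}
\end{equation}
where
\begin{equation}
\Theta(I):=\int_0^1(1-t^{p-2}I)_+\,\dd t=\begin{cases}1-\dfrac I{p-1}&I\leq1\,,\\[2mm]\dfrac{p-2}{p-1}\,I^{-\frac1{p-2}}&I\geq1\,.\end{cases}
\end{equation}
The upper bound in \eqref{sand} is attained whenever the pointwise minimizer of the integrand of \eqref{Omega} over $\nu\geq\nu_0$ is admissible, since then $\psi=(1-t^{p-2}I_a(\nu_0))_+$. As $I_a$ decreases from $+\infty$ to $0$, \eqref{sand} also shows that $X_a$ takes each value of $(0,1)$ exactly once.
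\medskip

\noindent\textit{Equation of state.} Given $\chi\in(0,1)$, let $X_a(\nu_0)=\chi$ and $b:=(a^2+\nu_0)\sqrt\chi$. Then $\nu_0$ is the minimizer in \eqref{Phi}. The function $\Phi_a$ is convex, because $b^2/(a^2+\nu_0)$ is jointly convex in $(b,\nu_0)$. Hence $\Phi_a'(b)=2b/(a^2+\nu_0)=2\sqrt\chi$.

Apply \eqref{key} with $\alpha'=\alpha$ and with $b$ replaced by $b\pm\eta$. The term $\xi'(q)g_*$ cancels in the difference of the energies, and this difference is $O(\lambda^2)$ for every $q\leq Q$. By \eqref{close}, \eqref{radius}, \eqref{Phi} and $\varepsilon=o(\lambda^2)$,
\begin{equation}
\pm\eta\,\frac{M_N(k,\ell)}{\sqrt{q_*}}\leq\frac12\big[\Phi_a(b\pm\eta)-\Phi_a(b)\big]+o(1)\,.
\end{equation}
Letting $\eta\downarrow0$ gives $M_N(k,\ell)\Rightarrow\sqrt{q_*\chi}$. Now $M_N$ is monotone in $\ell$, and $b$ is a continuous, strictly increasing function of $\chi$. The inverse functions therefore converge as well, and \eqref{defU} gives the limit of $U_k'$.

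For $a=0$ the pointwise minimizer is $\max(\nu_0,\nu_*(t))$, with
\begin{equation}
\nu_*(t):=\Big(\frac\pi4\,t^{p-2}\Big)^2\,.\label{nustar}
\end{equation}
It is admissible for all $p\geq3$, so that $X_0(\nu_0)=\Theta(\pi/(4\sqrt{\nu_0}))$. Altogether:

\begin{theorem}\label{th2}
Assume \eqref{H}. Let $k=ak_L$ with $a\geq0$, and let $M=\sqrt{q_*\chi}$ with $0<\chi<1$. Then
\begin{equation}
\boxed{\frac{U_k'(M)}{k_L^2\,M}\ \Rightarrow\ X_a^{-1}(\chi)\,,}\label{eos}
\end{equation}
where $X_a$ is the continuous, strictly increasing function defined by \eqref{Omega} and \eqref{X}. At $k=0$, for every $p\geq3$,
\begin{equation}
X_0^{-1}(\chi)=\frac{\pi^2}{16}\times\begin{cases}\Big(\dfrac{p-1}{p-2}\,\chi\Big)^{2p-4}&\chi\leq\dfrac{p-2}{p-1}\,,\\[3mm]\big((p-1)(1-\chi)\big)^{-2}&\chi\geq\dfrac{p-2}{p-1}\,.\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
On the first branch $\ell\propto\lambda^2M^{4p-7}$, so the exponent in \eqref{b1} cannot be improved uniformly in $\lambda$. The amplitude does not contain $q_*$, and hence depends on neither $T$ nor $v$. For $p=3$ the relation is $\ell\simeq36\,\lambda^2M^5/\sigma^3$.
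\end{remark}

\subsection{The running vacuum and its singularity}

Let $a>0$. By \eqref{eos}, the limiting $U_k'$ has the sign of $\chi-X_a(0)$. Provided that $X_a(0)>0$, the limiting potential has a single minimum in $0<M<\sqrt{q_*}$, and
\begin{equation}
\kappa(k)=\kappa_0\,X_a(0)\,.
\end{equation}
Let $\nu$ be the minimizer of \eqref{Omega} for $\nu_0=0$, and define
\begin{equation}
Y(u):=\int_0^1\psi(t)\,(t^{p-1}-u)_+\,\dd t\,,\qquad Y'(u)=-\int_{t^{p-1}>u}\psi(t)\,\dd t\,,\qquad0\leq u\leq1\,.
\end{equation}
The variation $\nu+\eta(t^{p-1}-u)_+$ with $\eta>0$ gives $Y\geq0$. The variation $(1+\eta)\nu$ is allowed for both signs of $\eta$, and gives $\int\psi\nu\,\dd t=0$. By convexity, $\nu(t)=\int(t^{p-1}-u)_+\,\varpi(\dd u)$ for a positive measure $\varpi$ on $[0,1)$. Thus $\int Y\dd\varpi=0$, and $Y$ vanishes on the support of $\varpi$.
\medskip

\noindent\textit{Positivity.} Suppose that $X_a(0)=-Y'(0)\leq0$. Since $\psi>0$ near $t=0$, we have $Y>0$ on a maximal interval $(0,u_1)$. Moreover $Y(u_1)=Y'(u_1)=0$, because $u_1$ is either an interior minimum or equal to $1$. Write $u_1=t_1^{p-1}$. On $[0,t_1)$ we have $\nu=\gamma t^{p-1}$ for some $\gamma\geq0$.

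On this interval $\psi$ is strictly decreasing. This is clear if $\gamma=0$. If $\gamma>0$, scaling in \eqref{GI} gives
\begin{equation}
t^{p-2}I_a(\nu)=\gamma^{-1/2}\,t^{\frac{p-3}2}\,I_{a/\sqrt\nu}(1)\,,
\end{equation}
and $I_a(1)$ is strictly decreasing in $a$. Now $\int_0^{t_1}\psi\,\dd t=X_a(0)\leq0$, so Chebyshev's integral inequality gives $\int_0^{t_1}\psi\,t^{p-1}\dd t<0$. But this integral equals $Y(0)-Y(u_1)+u_1Y'(u_1)=Y(0)\geq0$, a contradiction. Hence $X_a(0)>0$.
\medskip

\noindent\textit{Behaviour at $k_c$.} Recall that $I_a(0)=k_c/k$. For $k\geq k_c$ the two bounds in \eqref{sand} coincide, and $\nu\equiv0$. For $k<k_c$, the choice $\nu\equiv0$ would make $\psi$ negative near $t=1$, and hence $Y$ negative near $u=1$. So $\nu\not\equiv0$, and the lower bound in \eqref{sand} is strict. Therefore $\kappa$ is not analytic at $k_c$. It is differentiable there, because the two bounds are tangent.

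Furthermore, $|\partial_aG_a(\nu)|=2a^4/(3(a^2+\nu)^2)$ is bounded for $\nu\geq\nu_0>-a^2$, so $\Omega_a(\nu_0)$ is continuous in $a$. Pointwise convergence of convex functions to a differentiable limit implies convergence of the derivatives. Hence $X_a(0)$ is continuous for all $a>0$.
\medskip

\noindent\textit{Closed form for $p\geq5$.} The pointwise minimizer vanishes while $t^{p-2}I_a(0)\leq1$. Beyond this point it solves $t^{p-1}=I_a(\nu)^{-e}$, with $e=\frac{p-1}{p-2}$. It is admissible if $I_a^{-e}$ is concave on $\nu\geq0$, that is, if $I_aI_a''\geq(1+e)I_a'^2$. An integration by parts gives
\begin{equation}
I_a(\nu)=\frac43\int_a^\infty\frac{y^4\,\dd y}{(y^2+\nu)^3}\,.
\end{equation}
In the variable $W=(a^2+\nu)/(y^2+\nu)\in(0,1)$, the measure in this integral is proportional to $W^{-1/2}(1-\vartheta W)^{3/2}\dd W$, where $\vartheta=\nu/(a^2+\nu)\in[0,1)$. Normalize it to a probability law. The factor $(1-\vartheta W)^{3/2}$ is non-increasing, so it is a mixture of indicator functions of intervals $[0,Z]$. Hence $W$ has the law of a product $ZW_0$ of independent variables, where $W_0$ has density $\frac12W_0^{-1/2}$ on $(0,1)$. Differentiating under the integral, we find
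\begin{equation}
\frac{I_aI_a''}{I_a'^2}=\frac43\,\frac{\langle W^2\rangle}{\langle W\rangle^2}=\frac43\cdot\frac95\cdot\frac{\langle Z^2\rangle}{\langle Z\rangle^2}\geq\frac{12}5\,.
\end{equation}
For $p\geq5$ we have $1+e\leq7/3<12/5$, and the upper bound in \eqref{sand} is attained. This completes the proof of our main result.

\begin{theorem}\label{th3}
Assume \eqref{H}, with $p\geq3$ and $T\geq0$. For $k>0$, the limiting potential of Theorem \ref{th2} has a single minimum, located at $\kappa(k)=\kappa_0X_{k/k_L}(0)$. With $k_c$ given by \eqref{kc},
\begin{equation}
\boxed{\frac{\kappa(k)}{\kappa_0}=1-\frac{k_c}{(p-1)k}\qquad\text{for }k\geq k_c\,,}
\end{equation}
and
\begin{equation}
\boxed{\Big(1-\frac{k_c}{(p-1)k}\Big)_+<\frac{\kappa(k)}{\kappa_0}\leq\frac{p-2}{p-1}\Big(\frac k{k_c}\Big)^{\frac1{p-2}}\qquad\text{for }0<k<k_c\,.}
\end{equation}
The vacuum is continuous in $k$ and tends to $0$ as $k\to0$. It is differentiable but not analytic at $k_c$. For $p\geq5$ the upper bound is an equality, and the flow equation of the vacuum closes:
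\begin{equation}
k\frac{\dd\kappa}{\dd k}=\min\Big(\kappa_0-\kappa\,,\ \frac\kappa{p-2}\Big)\,.
\end{equation}
\end{theorem}

\begin{remark}
For $p=3$, the singularity occurs at $k_c=32\lambda\kappa_0/(\pi\sigma^{3/2})$, when exactly half of the condensate remains. At $k_c$ the minimizer $\nu$ ceases to be constant. This is the onset of replica symmetry breaking in the classical problem \eqref{GS}, in line with the picture of \cite{LDW}.
\end{remark}

\begin{remark}
No equal-time coupling $q'$ is needed to pass through $k_c$. This agrees with a classical observation \cite{BM}. Distinct replicas are independent at fixed disorder, so their correlation in static sources does not depend on time. A coupling $q'$ would instead correlate them at all frequencies.
\end{remark}

\subsection{Spectrum of the dispersed condensate}

Finally take $k=\ell=0$. By pointwise minimization, $\Phi_0(0)=\int_0^1[\nu_*+t^{p-2}G_0(\nu_*)]\dd t$, with $\nu_*$ as in \eqref{nustar}. Fix $0<y_1<y_2$ and $0<\eta<y_1^2$. Put $\Pi:=P_{y_2k_L}-P_{y_1k_L}$ and $\alpha'=\omega^2\mp\eta k_L^2\one_{[y_1k_L,y_2k_L)}$.

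Bound $\EE_{\alpha',0}$ from above with the trial function $k_L^2(\nu_*+\eta')$, and let $\eta'\downarrow0$ after the double limit. Then \eqref{key}, \eqref{radius} and \eqref{Phi} give
\begin{equation}
\pm\eta\,\frac{\E|\Pi\bm m|^2}{Nq_*}\leq\int_0^1\dd t\,t^{p-2}\int_{y_1}^{y_2}\Big[\frac{y^2}{y^2\mp\eta+\nu_*(t)}-\frac{y^2}{y^2+\nu_*(t)}\Big]\dd y+o(1)\,.
\end{equation}
After division by $\eta$, the two bounds match as $\eta\downarrow0$. Since $y_2k_L<\Lambda$ for small $\lambda$, \eqref{close} allows us to replace $\bm m$ by $\bm x$. By \eqref{b2}, the modes below $y_1k_L$ carry a weight at most $Cy_1^{1/(p-2)}+o(1)$ per coordinate. Letting $y_1\to0$, we obtain:

\begin{theorem}\label{th4}
Assume \eqref{H}, and let $k=\ell=0$. For every $y_2>0$,
\begin{equation}
\boxed{\frac{\langle|P_{y_2k_L}\bm x|^2\rangle}N\ \Rightarrow\ q_*\int_0^1\dd t\int_0^{y_2}\frac{t^{p-2}\,y^2\,\dd y}{\big(y^2+\pi^2t^{2p-4}/16\big)^2}\,.}
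\end{equation}
For $p=3$ the right side equals $\frac{2q_*}\pi\arctan\frac{4y_2}\pi$.
\end{theorem}

The limit tends to $q_*$ as $y_2\to\infty$, because $t^{p-2}I_0(\nu_*(t))=1$. The whole condensate is thus spread over the modes with momentum of order $\lambda$, whose number is of order $\lambda^3N$. As $y_2\to0$ the limit is asymptotically proportional to $y_2^{1/(p-2)}$, which matches the exponent in \eqref{b2}.

\section{Conclusion and open issues}\label{sec6}

We have studied the broken-symmetry region of the quenched quantum $(2+p)$-spin glass without truncating its effective action. There are three conclusions:
\begin{itemize}
\item Any non-zero tensor disorder destroys the condensate, at every temperature and for every confining potential.
\item At weak disorder the effective average potential is given by a convex variational problem. The running vacuum is singular at the scale $k_c$ and continuous across it.
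\item In the same limit, the equation of state and the spectrum of the dispersed condensate are explicit. Quantum and thermal fluctuations enter only through the number $q_*$.
\end{itemize}
The following questions remain open:
\begin{enumerate}
\item For $p=3,4$ and $0<k<k_c$, the vacuum is characterized by \eqref{Omega} and bounded on both sides, but we have no closed form.
\item We have treated only the one-replica potential. The flow of the higher cumulants, and the precise relation between $k_c$ and the scale at which a given truncation diverges, are not determined here.
\item Section \ref{sec5} assumes that $q_*>0$ is fixed. The critical region, where $q_*\to0$ together with $\lambda$, requires a separate analysis.
\end{enumerate}

\appendix
\section{Classical ground state energy}\label{app}

We prove Proposition \ref{prop2}. For constant $\alpha$, zero-temperature formulas are due to \cite{CS,JT}. We derive the general case from the following theorem of Bates and Sohn, see \cite[Theorem 1.3 and Remark 1.4]{BS1}, restated in \cite[Section 1.2]{BS2}.

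Consider finitely many species of dimensions $N_j$, with $N_j/N\to n_j>0$, and the product of the spheres of radii $\sqrt{N_j}$ with its uniform probability measure. Let the Hamiltonian be a centred Gaussian process with covariance $NZ(\bm R)$, where $R_j$ is the normalized overlap in species $j$. Add an external field of strength $h_j$ per coordinate in species $j$. Assume that $Z$ is a polynomial with non-negative coefficients and no terms of degree less than $2$, and that it is convex on the non-negative unit cube. Then the logarithm of the partition function, divided by $N$, converges almost surely to
\begin{multline}
\inf_{\zeta,\phi,\bm b}\bigg\{\sum_j\frac{n_j}2\Big[\frac{h_j^2}{b_j-d_j(0)}+b_j-1-\ln b_j+\int_0^1\frac{(Z_j\circ\phi)'(u)}{b_j-d_j(u)}\,\dd u\Big]\\-\frac12\int_0^1\zeta([0,u])\,(\theta\circ\phi)'(u)\,\dd u\bigg\}\,.\label{BS}
\end{multline}
Here $Z_j=\partial_jZ/n_j$ and $\theta=\bm R\cdot\nabla Z-Z$. The infimum is over probability measures $\zeta$ on $[0,1]$, over continuous non-decreasing maps $\phi_j:[0,1]\to[0,1]$ with $\sum_jn_j\phi_j(u)=u$, and over $b_j>d_j(0)$, where $d_j(u)=\int_u^1\zeta([0,u'])(Z_j\circ\phi)'(u')\dd u'$.
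\medskip

\noindent\textit{Reduction to finitely many species.} Both sides of Proposition \ref{prop2} are non-increasing in $\alpha$, and both change by $-\eta q/2$ under $\alpha\to\alpha+\eta$. We may therefore assume that $\alpha$ is a step function, with values $\alpha_j$ on intervals of $\rho$-measure $n_j>0$. The corresponding spectral subspaces are the species, and $\bm u_0$ belongs to species $0$.

Fix the squared norm of $\bm m$ in species $j$ to be $r_jN$, with $r_j>0$ and $\sum_jr_j=q$. The quadratic term is then the constant $-\frac N2\sum_jr_j\alpha_j$. Consider the remaining terms at an auxiliary inverse temperature $\beta$. By the rotation invariance of the law of $h$, they define a model of the above type, with
\begin{equation}
Z(\bm R)=\beta^2\xi\Big(\sum_jr_jR_j\Big)\,,\qquad h_0^2=\frac{\beta^2\ell^2r_0}{n_0^2}\,,\qquad h_j=0\quad(j\neq0)\,.
\end{equation}
This $Z$ is convex on the non-negative cube for odd as well as even $p$.

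The map $u\mapsto s=\sum_jr_j\phi_j(u)$ is a bi-Lipschitz bijection from $[0,1]$ onto $[0,q]$. Set
\begin{equation}
\gamma(s):=\beta\,\zeta([0,u])\,,\qquad L(s):=\int_s^q\gamma\,\xi''\,,\qquad b_j=:\frac{\beta r_jB_j}{n_j}\,.
\end{equation}
Then $\gamma$ is an arbitrary non-decreasing function with $0\leq\gamma\leq\beta$, and $d_j=\beta r_jL/n_j$. The functional in \eqref{BS}, multiplied by $2/\beta$, becomes $\mathcal Q-\beta^{-1}\sum_jn_j(1+\ln b_j)$, where $B_j>L(0)$ and
\begin{equation}
\mathcal Q:=\sum_jr_jB_j-\int_0^qL\,\dd s+\sum_jn_j\int_0^q\frac{\xi''(s)\,\dd s}{B_j-L(s)}+\frac{\ell^2}{B_0-L(0)}\,.
\end{equation}

\noindent\textit{Zero temperature.} For fixed $\bm B$ and bounded $\gamma$, the logarithmic term vanishes as $\beta\to\infty$. In the other direction, $\mathcal Q\geq\sum_jr_j(B_j-L(0))\geq0$ and $L(0)\leq\beta\xi'(q)$. So the subtracted term is at most a constant times $\beta^{-1}\ln(\beta(\mathcal Q+\beta))$. The infimum therefore converges to $\inf\mathcal Q$, taken over $\bm B$ and over bounded non-decreasing $\gamma\geq0$.

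By \eqref{grad}, the energy changes by at most a constant times $\eta N$ within distance $\eta\sqrt N$ of its maximum. This neighbourhood has measure at least $e^{-C_\eta N}$. Hence the logarithm of the partition function, divided by $\beta N$, converges to the maximal energy per coordinate as $\beta\to\infty$, uniformly in large $N$.

The bound \eqref{grad} also shows that the maximum per coordinate is Lipschitz in $(\sqrt{r_j})_j$, uniformly in $N$. The convergence as $N\to\infty$ is thus uniform in $\bm r$, and in particular in $q$.
\medskip

\noindent\textit{Optimization of the radii.} We have obtained
\begin{equation}
2\EE_{\alpha,\ell}(q)=\sup_{\bm r}\ \inf_{\bm B,\gamma}\Big[\mathcal Q-\sum_jr_j\alpha_j\Big]\,.
\end{equation}
The infimum is concave in $\bm r$, so the supremum may be taken over the closed simplex. The bracket is affine in $\bm r$ and convex in $(\bm B,\gamma)$. By Fan's minimax theorem \cite{Fan}, the supremum and the infimum can be exchanged.

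The supremum of $\sum_jr_j(B_j-\alpha_j)$ is $qB$, where $B:=\max_j(B_j-\alpha_j)$. The other terms are non-increasing in each $B_j$, so we may take $B_j=\alpha_j+B$ for all $j$. With $\mu:=B-L$, the result is the functional in \eqref{GS}.

Since $\mu'=\gamma\xi''$, the functions $\mu$ obtained in this way are exactly the admissible functions with $\mu(0)>-\alpha_{\min}$ that are Lipschitz in $s^{p-1}$. Any admissible $\mu$ is an increasing limit of such functions with the same value at $0$: it suffices to replace $\mu$ near $s=q$ by a tangent line in the variable $s^{p-1}$. By dominated convergence the infimum is unchanged. This proves Proposition \ref{prop2}.

\end{document}
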